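\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Cycles in sparse graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{independence ratio} $\iota(G)$ of a graph $G$ is the largest value of $|X|/\alpha(X)$ over non-empty sets $X$ of vertices. Sudakov and Verstra\"ete proved that a triangle-free graph with $\iota(G)\ge k\geq 3$ contains cycles of $\Omega(k^2\log k)$ consecutive lengths. We give a proof consisting of one breadth-first search, one depth-first search and the classical bound on $r(3,t)$. The two searches show that in any graph without cycles of $\ell+1$ consecutive lengths, some set $X$ of at most $\ell$ vertices has $|X|/\alpha(X)\ge \iota(G)/8$. They also yield the results of Sudakov and Verstra\"ete on hereditary properties, unavoidable cycle lengths and odd cycle lengths.
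\end{abstract}

\section{Introduction}

For a set $X$ of vertices in a finite graph $G$, write $\alpha(X)$ for the independence number of the induced subgraph $G[X]$. The \emph{independence ratio} of $G$ is
\[ \iota(G):=\max_{\emptyset\ne X\subset V(G)}\frac{|X|}{\alpha(X)},\]
and it is a lower bound for the chromatic number $\chi(G)$. Sudakov and Verstra\"ete~\cite{SV2} studied three conjectures on cycles in graphs of large chromatic number, with $\iota$ in the role of $\chi$. This paper gives a short proof of their main theorem, and then derives their other results on cycle lengths from the same two lemmas.

\subsection{Erd\H{o}s' conjecture on many cycles}

A conjecture of Erd\H{o}s~\cite{Er} asked for $k^{2-o(1)}$ distinct cycle lengths in every $k$-chromatic triangle-free graph. The main theorem of~\cite{SV2} is a sharp form of this statement for the independence ratio:

\begin{theorem}\label{long}
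If $G$ is triangle-free and $\iota(G)\ge k\ge 3$, then $G$ contains cycles of $\Omega(k^2\log k)$ consecutive lengths.
\end{theorem}

The complete proof is in Sections 2.1--2.3. The order of magnitude cannot be improved, since Kim~\cite{Kim} found triangle-free graphs with $\iota(G)\ge k$ on $O(k^2\log k)$ vertices.

We know of two earlier proofs. The original one~\cite{SV2} passes to a 2-connected subgraph with good expansion, finds a long cycle by a variant of P\'osa's rotation lemma, and turns it by a case analysis into a long non-bipartite cycle with a chord. Kostochka, Sudakov and Verstra\"ete~\cite{KSV} later settled Erd\H{o}s' conjecture by proving the stronger statement with $\chi$ in place of $\iota$. They find the long cycle by an induction on nearly 3-connected subgraphs of critical graphs, using Menger's theorem. Both proofs then need the lemma of Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{V} on paths of all lengths across a partition of a cycle with a chord.

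The proof given here needs none of these tools, because it changes the order of two steps. The earlier proofs find a long cycle in a level of a breadth-first search tree, and then have to cope with whatever partition the branches of the tree induce on it. We make the partition first, and then look for a long \emph{path} inside one of its two sides. Such a path gives consecutive lengths at once, and depth-first search is enough to find it.

The ingredients have precedents. Splitting a level according to the branches of the tree is the method of~\cite{BS,V}. Paths inside levels were used by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and in~\cite[Theorem 2.2]{SV1} to obtain distinct, though not consecutive, lengths. The closest argument we know is the first case in the proof of Lemma 3.2 of Gao, Huo and Ma~\cite{GHM}, where a cycle happens to lie in one side of the partition; our proof arranges that this easy case is the only one. Finding long paths by depth-first search is a standard technique~\cite{BKS,Kr}, and we combine it with the greedy removal of independent sets and their neighbors from~\cite[Lemma 1]{SV2}.

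\subsection{Hereditary properties}

The two searches make no use of the absence of triangles. For an integer $m\ge1$, let
\[ \iota_m(G):=\max\Bigl\{\frac{|X|}{\alpha(X)} : X\subset V(G),\ 1\le |X|\le m\Bigr\}.\]
Theorem~\ref{long} is a consequence of the following inequality, which holds for all graphs.

\begin{theorem}\label{local}
Let $\ell\ge1$. If $G$ does not contain cycles of $\ell+1$ consecutive lengths, then
\[ \iota(G)\le 8\,\iota_\ell(G).\]
\end{theorem}

Let $f:[1,\infty)\to[1,\infty)$ be an increasing bijection. As in~\cite{SV2}, a family $P$ of graphs closed under taking induced subgraphs has \emph{speed at most $f$} if $\iota(G)\le f(|V(G)|)$ for all $G\in P$. In Section 2.4 we deduce the next result, which contains Theorems 2 and 3 of~\cite{SV2} with better constants.

\begin{theorem}\label{general}
Let $k\ge1$ and $\iota(G)>8k$.
\begin{enumerate}
\item[(i)] If $G$ belongs to a hereditary property with speed at most $f$, then $G$ contains cycles of more than $f^{-1}(k)$ consecutive lengths.
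\item[(ii)] If $G$ is $K_{s+1}$-free, where $s\ge2$, then $G$ contains cycles of more than $(k/2)^{s/(s-1)}$ consecutive lengths.
\end{enumerate}
\end{theorem}

\subsection{Erd\H{o}s' conjecture on unavoidable cycles}

Erd\H{o}s also asked which sequences must contain a cycle length of every graph of large enough chromatic number. Logarithms are natural throughout, and $\log^* n$ is the least number of applications of $\log$ that takes $n$ below $1$. Section 3 contains a short proof of Theorem 4 of~\cite{SV2}:

\begin{theorem}\label{lengths}
Let $3\le\sigma_1<\sigma_2<\cdots$ be an infinite sequence of integers with $\log\sigma_{r+1}\le\sigma_r$ for all $r\ge1$. Every $n$-vertex graph $G$ with $\iota(G)\ge\sigma_1\exp(8\log^* n)$ has a cycle of length $\sigma_r$ for some $r$.
\end{theorem}

\subsection{Erd\H{o}s--Hajnal conjecture}

Let $L_\circ(G)$ be the sum of the reciprocals of the distinct odd cycle lengths of $G$. Erd\H{o}s and Hajnal conjectured that $L_\circ(G)\to\infty$ as $\chi(G)\to\infty$, and Liu and Montgomery~\cite{LM} have since proved that $L_\circ(G)\ge(\frac12-o(1))\log\chi(G)$. The following bound is Theorem 5 of~\cite{SV2}, with $5$ in place of $8$. It is proved in Section 4.

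\begin{theorem}\label{recip}
Every $n$-vertex graph $G$ satisfies $L_\circ(G)\ge\frac12\log\iota(G)-5\log^* n$.
\end{theorem}

\section{Preliminary results}

The set of vertices at distance exactly $i$ from a vertex $v$ is denoted by $N_i(v)$. In a rooted tree, each vertex counts as its own ancestor and descendant. The two searches are linked by the following notion.

\begin{definition}
Let $\ell\geq 1$. A graph is \emph{$\ell$-shallow} if each of its components has a vertex $u$ such that every path starting at $u$ has at most $\ell$ vertices.
\end{definition}

\subsection{Breadth-first search and consecutive cycle lengths}

\begin{lemma}\label{bfs}
Let $G$ be a connected graph of radius $R$, and let $\ell\ge1$. Then $V(G)$ can be partitioned into four sets that induce $\ell$-shallow graphs, or else, for some $1\le h\le R$, the graph $G$ has cycles of all the lengths $2h+1,2h+2,\dots,2h+\ell+1$.
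\end{lemma}

\begin{proof}
Let $T$ be a breadth-first search tree of height $R$, with root $v$. For every $i$, we split each component $F$ of $G[N_i(v)]$ into two \emph{sides} $A_F$ and $B_F$. If $F$ is a single vertex, put it in $A_F$. Otherwise let $w$ be the deepest common ancestor of $V(F)$ in $T$, so that $w\in N_{i-h}(v)$ for some $1\le h\le R$. At least two children of $w$ have descendants in $F$. Let $A_F$ consist of the descendants in $F$ of one of these children, and let $B_F=V(F)\setminus A_F$. Both sides are non-empty, and
\begin{equation}\label{tree}
\mbox{any $A_F$--$B_F$ path in $T$ has length $2h$ and meets $N_i(v)$ only at its ends.}
\end{equation}

Color each vertex by the parity of its level $i$ and by the letter, $A$ or $B$, of its side. This uses four colors. Suppose that some color class is not $\ell$-shallow, and let $K$ be a component of this class which violates the definition. Edges of $G$ join equal or consecutive levels, so $K$ lies in a single level, and hence in one side of a single component $F$. Since $K$ has more than one vertex, both sides of $F$ are non-empty. As $F$ is connected, some vertex $u_1$ of $K$ has a neighbor $b\in V(F)\setminus V(K)$. This neighbor is on the other side, for otherwise it would belong to $K$.

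By the choice of $K$, there is a path $u_1u_2\dots u_{\ell+1}$ in $K$. For each $1\le j\le\ell+1$, the path $bu_1\dots u_j$ has length $j$, lies in $N_i(v)$, and has its ends on opposite sides of $F$. By~\eqref{tree}, it closes through $T$ into a cycle of length $2h+j$.
\end{proof}

\subsection{Depth-first search and independent sets}

\begin{lemma}\label{dfs}
If $H$ is an $\ell$-shallow induced subgraph of $G$, then every $W\subset V(H)$ satisfies $\alpha(W)\ge |W|/(2\iota_\ell(G))$. Consequently, if $V(G)$ can be partitioned into four sets that induce $\ell$-shallow graphs, then $\iota(G)\le8\iota_\ell(G)$.
\end{lemma}

\begin{proof}
Put $c=\iota_\ell(G)$ and use induction on $|W|$. If $|W|\le\ell$, the definition of $c$ gives the bound. Otherwise run depth-first search on $H$, starting each component at the vertex $u$ supplied by the definition of $\ell$-shallow. The search maintains a path $Q$ starting at $u$. If the last vertex of $Q$ has an unvisited neighbor, one such neighbor is appended to $Q$; if not, the last vertex is removed from $Q$ and declared \emph{finished}. When $Q$ becomes empty, the search moves to the next component. At all times $Q$ has at most $\ell$ vertices, and no finished vertex has an unvisited neighbor.

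Vertices finish one at a time, and all of them finish eventually. Stop when the set $X$ of finished vertices of $W$ has size exactly $\ell$. The set $W'=W\setminus(X\cup V(Q))$ consists of unvisited vertices, so it has no edge to $X$. Also $|W|-2\ell\le|W'|<|W|$. By induction,
\[ \alpha(W)\ \ge\ \alpha(X)+\alpha(W')\ \ge\ \frac{\ell}{c}+\frac{|W|-2\ell}{2c}\ =\ \frac{|W|}{2c}.\]
For the second statement, any set $Y\subset V(G)$ has at least $|Y|/4$ vertices in one of the four parts, and so $\alpha(Y)\ge|Y|/(8c)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{local}.} By Lemma~\ref{bfs}, each component of $G$ has a partition into four sets that induce $\ell$-shallow graphs. These combine into such a partition of $V(G)$, and Lemma~\ref{dfs} applies. \qed

\subsection{Proof of Theorem~\ref{long}}

The only outside result we need is the Ramsey bound $r(3,t)=O(t^2/\log t)$ of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, in the following form. Both earlier proofs use this bound too. It cannot be avoided, because Theorem~\ref{long} implies it: an $n$-vertex graph has fewer than $n$ cycle lengths.

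\begin{proposition}[\cite{AKS}]\label{aks}
There is an absolute constant $C$ such that every triangle-free graph on $x\ge1$ vertices has an independent set of size at least $C^{-1}\sqrt{x\log(ex)}$.
\end{proposition}

Let $G$ be triangle-free with $\iota(G)\ge k\ge3$, and let $\ell$ be the largest number of consecutive cycle lengths in $G$. Forests have independence ratio at most $2$, so $\ell\ge1$. The function $x/\log(ex)$ is increasing on $[1,\infty)$, so Theorem~\ref{local} and Proposition~\ref{aks} give
\[ k\ \le\ 8\,\iota_\ell(G)\ \le\ 8C\sqrt{\frac{\ell}{\log(e\ell)}}.\]
Thus $\ell\ge(k/8C)^2\log(e\ell)$. In particular $\ell\ge(k/8C)^2$, so $\log(e\ell)\ge\max\{1,2\log(k/8C)\}=\Omega(\log k)$. Hence $\ell=\Omega(k^2\log k)$. \qed

\medskip

\noindent\textbf{Remark.} By Shearer's theorem~\cite{Sh}, a triangle-free graph on $x$ vertices has an independent set of size $(1-o(1))(\frac12x\log x)^{1/2}$. With this bound, the same calculation gives $\ell\ge(\frac1{64}-o(1))k^2\log k$, which matches the constant in~\cite{KSV}.

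\subsection{Hereditary properties}

\noindent\textbf{Proof of Theorem~\ref{general}.} Again let $\ell$ be the largest number of consecutive cycle lengths in $G$. Since $\iota(G)>8$, we have $\ell\ge1$, and Theorem~\ref{local} gives $k<\iota_\ell(G)$. In case (i) we have $\iota_\ell(G)\le f(\ell)$, so $\ell>f^{-1}(k)$. In case (ii), the Erd\H{o}s--Szekeres bound~\cite{ES} shows that a set $X$ with $\alpha(X)=t\geq 1$ has $|X|<\binom{s+t}{s}\le(2t)^s$. Therefore $\iota_\ell(G)\le2\ell^{1-1/s}$, and $\ell>(k/2)^{s/(s-1)}$. \qed

\section{Proof of Theorem~\ref{lengths}}

As in~\cite{SV1,SV2}, we pass to subgraphs of small radius and iterate along a tower of exponentials. In this section $\iota_m$ stands for $\iota_m(G)$.

\begin{lemma}\label{ball}
If $G$ has no cycle of length $s$, where $s\ge3$, then $\iota_m\le8m^{2/s}\iota_s$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $\lambda=m^{2/s}$. We show by induction on $|X|$ that $\alpha(X)\ge|X|/(8\lambda\iota_s)$ whenever $|X|\le m$. For non-empty $X$, fix $v\in X$ and let $B_j$ be the ball of radius $j$ about $v$ in $G[X]$. Put $R=\lfloor(s-1)/2\rfloor$. Since $\lambda^{R+1}\ge m\ge|B_{R+1}|$, there is a $j$ with $0\le j\le R$ and $|B_{j+1}|\le\lambda|B_j|$.

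Apply Lemma~\ref{bfs} with $\ell=s$ to $G[B_j]$, whose radius is at most $R$. The second outcome would include a cycle of length $s$, because $2h+1\le s$. So the first outcome holds, and Lemma~\ref{dfs} gives
\[ \alpha(B_j)\ge\frac{|B_j|}{8\iota_s}\ge\frac{|B_{j+1}|}{8\lambda\iota_s}.\]
No edge joins $B_j$ to $X\setminus B_{j+1}$, so applying the induction hypothesis to the latter set finishes the proof.
\end{proof}

\begin{proposition}\label{tower}
Let $3\le\sigma_1<\sigma_2<\cdots$ be an infinite sequence of integers, none of which is a cycle length of the $n$-vertex graph $G$, and let $t=\log^* n$. Then there is a set $J$ of at most $t$ positive integers such that
\[ \iota(G)\le\sigma_1(16e)^t\prod_{r\in J}8\,\sigma_{r+1}^{2/\sigma_r}.\]
\end{proposition}

\begin{proof}
Let $x_0=1$ and $x_{i+1}=e^{x_i}$, so that $x_t>n$. Let $b_i$ be the least term of the sequence with $b_i\ge2x_i$. Then $\iota_{b_0}\le b_0=\sigma_1$ and $\iota_{b_t}=\iota(G)$. Consider any $0\le i<t$ with $b_{i+1}\ne b_i$. Write $b_{i+1}=\sigma_{r+1}$ and put $r$ in $J$; different values of $i$ give different values of $r$. The minimality of $b_{i+1}$ gives $\sigma_r<2e^{x_i}$, so $\sigma_r^{2/b_i}\le(2e^{x_i})^{1/x_i}\le2e$. Applying Lemma~\ref{ball} twice,
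\[ \iota_{b_{i+1}}\ \le\ 8\sigma_{r+1}^{2/\sigma_r}\,\iota_{\sigma_r}\ \le\ 8\sigma_{r+1}^{2/\sigma_r}\cdot16e\cdot\iota_{b_i}.\]
Chaining these inequalities proves the proposition.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{lengths}.} Suppose that no $\sigma_r$ is a cycle length of $G$. By hypothesis $\sigma_{r+1}^{2/\sigma_r}\le e^2$ for all $r$. Since $t=\log^* n\ge1$ and $128<e^5$, Proposition~\ref{tower} gives $\iota(G)\le\sigma_1(128e^3)^t<\sigma_1e^{8t}$, a contradiction. \qed

\section{Proof of Theorem~\ref{recip}}

Let $1=\sigma_0<\sigma_1<\sigma_2<\cdots$ be the odd positive integers that are not cycle lengths of $G$, and put $q_r=\sigma_{r+1}/(\sigma_r+2)\ge1$ for $r\ge0$. Every odd $j$ with $\sigma_r<j<\sigma_{r+1}$ is a cycle length, and $1/j\ge\frac12\log((j+2)/j)$. Summing over all such $j$ and $r$ gives
\[ L_\circ(G)\ge\frac12\sum_{r\ge0}\log q_r.\]
We have $\sigma_1=3q_0$. For $r\ge1$, the inequalities $\sigma_r+2\le e^{\sigma_r}$ and $2/\sigma_r\le1$ give $\sigma_{r+1}^{2/\sigma_r}\le e^2q_r$. So Proposition~\ref{tower}, with $t=\log^* n\ge1$, yields
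\[ \iota(G)\ \le\ 3(128e^3)^t\prod_{r\ge0}q_r\ \le\ \exp\bigl(10t+2L_\circ(G)\bigr).\]
Taking logarithms proves the theorem. \qed

\section{Concluding remarks}

$\bullet$ Lemma~\ref{bfs} applies equally well to the chromatic number: if $G$ has no cycles of $\ell+1$ consecutive lengths, then some $\ell$-shallow induced subgraph has chromatic number at least $\chi(G)/4$. Lemma~\ref{dfs} is specific to the independence ratio, since it discards the vertices of $Q$ where a coloring would have to color them. Thus we have not reproved the chromatic version of Theorem~\ref{long} from~\cite{KSV}.

\medskip

\noindent$\bullet$ The constant $8$ in Theorem~\ref{local} comes from three factors of $2$: the parity of the level, the choice of side, and the discarded path. The triangle shows that it cannot be lowered below $3$ when $\ell=1$. We do not know the best constant for large $\ell$.

\end{document}
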